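\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\renewcommand{\vec}[1]{{\bf #1}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic truncated Toeplitz operators]{Unitary equivalence to an analytic truncated Toeplitz operator: a Pythagorean proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Poore, and Ross characterized the matrices with distinct eigenvalues that are unitarily equivalent to an analytic truncated Toeplitz operator. Their condition involves triple products of inner products of eigenvectors. We give a short, self-contained proof which shows that the condition is an instance of the Pythagorean theorem. The proof needs no reproducing kernels, no conformal change of model space, and no matching of phases, and it gives the unitary operator by a formula.
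\end{abstract}

\maketitle

\section{Introduction}

Since Sarason's paper \cite{Sarason}, a recurring problem has been to recognize the operators that are unitarily equivalent to truncated Toeplitz operators. Many classes of examples are given in \cite{CGRW,STZ} and in the survey \cite{GR}. On the other hand, a recent preprint of O'Loughlin \cite{OL} shows that for $n \geq 10$ some irreducible complex symmetric $n\times n$ matrices have no such model. For analytic symbols and matrices with distinct eigenvalues, the problem was solved by Garcia, Poore, and Ross \cite{GPR}. This note gives a simpler proof of their theorem.

We first fix some notation. Let $H^2$ be the Hardy space of the open unit disk $\D$, regarded as a subspace of $L^2(\dD)$, and let $H^\infty$ be the algebra of bounded analytic functions on $\D$. Inner products are linear in the first variable. For a nonconstant inner function $\Theta$, let $P_\Theta$ be the orthogonal projection onto the \emph{model space} $\K_\Theta := H^2 \ominus \Theta H^2$. An \emph{analytic truncated Toeplitz operator} is an operator of the form
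\begin{equation*}
	A_\phi : \K_\Theta \to \K_\Theta, \qquad A_\phi f := P_\Theta(\phi f), \qquad \phi \in H^\infty.
\end{equation*}
The result in question is \cite[Thm.~1.1]{GPR}.

\begin{Theorem}[Garcia--Poore--Ross]\label{TheoremMain}
Let $\vec{x}_1,\ldots,\vec{x}_n$ be unit eigenvectors of $M \in {\bf M}_n(\C)$ belonging to distinct eigenvalues $\lambda_1,\ldots,\lambda_n$. Then $M$ is unitarily equivalent to an analytic truncated Toeplitz operator if and only if, for some distinct $z_1,\ldots,z_{n-1} \in \D$,
\begin{equation}\label{eq-Triple}
	\inner{\vec{x}_n,\vec{x}_i}\inner{\vec{x}_i,\vec{x}_j}\inner{\vec{x}_j,\vec{x}_n}
	= \frac{(1-|z_i|^2)(1-|z_j|^2)}{1-z_i\overline{z_j}}, \qquad 1 \leq i \leq j < n.
\end{equation}
\end{Theorem}

The proof in \cite{GPR}, which is the only earlier one we know, has three ingredients. The first identifies the eigenvectors of $A_\phi$ on a finite-dimensional model space with the conjugate kernels at the zeros of $\Theta$. The second, from \cite[Prop.~4.1]{CGRW}, is a unitary change of model space that moves one of these zeros to the origin. The third, \cite[Lem.~2.1]{GPR}, recovers a system of unit vectors from its triple products, up to a unitary operator and unimodular factors.

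All three can be dropped. Put $z_n = 0$ and cancel a common factor in \eqref{eq-Triple}. What remains is
\begin{equation}\label{eq-Pythagoras}
	\inner{\vec{x}_i,\vec{x}_j} = z_i\overline{z_j}\inner{\vec{x}_i,\vec{x}_j} + \inner{\vec{x}_i,\vec{x}_n}\inner{\vec{x}_n,\vec{x}_j}, \qquad 1 \leq i,j \leq n.
\end{equation}
For eigenvectors of $A_\phi$, this turns out to be the Pythagorean theorem for the orthogonal decomposition
\begin{equation*}
	b\,\vec{x}_i = z_i \vec{x}_i + \inner{\vec{x}_i,\vec{x}_n}\, b\,\vec{x}_n,
\end{equation*}
in which $b$ is a single Blaschke factor. We obtain it without determining either $\Theta$ or the eigenvectors. In the other direction, \eqref{eq-Pythagoras} says that one explicit linear map is an isometry.

The ideas behind this argument are classical, although we quote none of the corresponding theorems. That $A_\phi$ commutes with the compressed shift $A_z$ is the easy half of Sarason's commutant theorem \cite{Sarason67}. The Pythagorean step adapts the usual proof that $I - A_z^*A_z$ has rank one \cite{Sarason,SzNF}. Indeed, \eqref{eq-Pythagoras} states that $\vec{x}_i \mapsto z_i\vec{x}_i$ is a partial isometry with kernel $\C\vec{x}_n$, and the link between such matrices and compressed shifts is well known \cite{GPaR}. Normalizing a Gram matrix at a base point is standard in the theory of Pick kernels \cite{AM,Rochberg}. Finally, the model that we use for the converse is the one chosen in \cite{GPR}.

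Section \ref{SectionProof} contains the whole proof of Theorem \ref{TheoremMain}. In Section \ref{SectionRank} we read off a test that has no unknowns, and Section \ref{SectionOpen} poses a question.

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

For $\phi \in H^\infty$ and $f \in \K_\Theta$, the vector $A_\phi f$ is the unique element of $\K_\Theta$ congruent to $\phi f$ modulo $\Theta H^2$. Hence
\begin{equation}\label{eq-Eigen}
	A_\phi f = \mu f \quad \Longleftrightarrow \quad (\phi - \mu) f \in \Theta H^2.
\end{equation}
Since $\Theta H^2$ is invariant under multiplication by $H^\infty$, we also have $A_\phi A_\psi = A_{\phi\psi} = A_\psi A_\phi$ for $\phi,\psi \in H^\infty$. Next we carry out the cancellation mentioned above.

\begin{Lemma}\label{LemmaCancel}
Let $\vec{x}_1,\ldots,\vec{x}_n$ be linearly independent unit vectors, let $z_1,\ldots,z_{n-1} \in \D$, and let $z_n = 0$. Then \eqref{eq-Triple} and \eqref{eq-Pythagoras} are equivalent, and they force $z_1,\ldots,z_n$ to be distinct.
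\end{Lemma}

\begin{proof}
For $i=j<n$, both conditions say that $|\inner{\vec{x}_i,\vec{x}_n}|^2 = 1-|z_i|^2$. Granting this, we may divide \eqref{eq-Triple} by the nonzero number $\inner{\vec{x}_n,\vec{x}_i}\inner{\vec{x}_j,\vec{x}_n}$ to obtain
\begin{equation}\label{eq-Gram}
	\inner{\vec{x}_i,\vec{x}_j} = \frac{\inner{\vec{x}_i,\vec{x}_n}\inner{\vec{x}_n,\vec{x}_j}}{1 - z_i\overline{z_j}},
\end{equation}
which is \eqref{eq-Pythagoras} rearranged. The cases $i>j$ are the complex conjugates of the cases $i<j$, and those with $i=n$ or $j=n$ are trivial. If two of the points coincided, then \eqref{eq-Gram} would make two rows of the invertible Gram matrix $(\inner{\vec{x}_i,\vec{x}_j})$ proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
$(\Rightarrow)$ We may assume that $M = A_\phi$, so that the $\vec{x}_i$ belong to $\K_\Theta$. Let $b$ be any automorphism of $\D$. Since $A_b$ commutes with $A_\phi$, it preserves each eigenspace $\C\vec{x}_i$, say $A_b\vec{x}_i = z_i\vec{x}_i$. By \eqref{eq-Eigen},
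\begin{equation*}
	b\,\vec{x}_i = z_i\vec{x}_i + \vec{r}_i, \qquad \text{where } \vec{r}_i := (b-z_i)\vec{x}_i \in \Theta H^2.
\end{equation*}
Because $|b|=1$ on $\dD$ and $\K_\Theta \perp \Theta H^2$, it follows that
\begin{equation}\label{eq-Split}
	\inner{\vec{x}_i,\vec{x}_j} = \inner{b\,\vec{x}_i,b\,\vec{x}_j} = z_i\overline{z_j}\inner{\vec{x}_i,\vec{x}_j} + \inner{\vec{r}_i,\vec{r}_j}.
\end{equation}
As $\vec{r}_i \neq 0$, the case $j=i$ shows that $z_i \in \D$.

Applied to $b(z)=z$, this yields a point $w \in \D$ with $(z-w)\vec{x}_n \in \Theta H^2$. Now take $b(z) = (z-w)/(1-\overline{w}z)$ instead. Then $b\,\vec{x}_n \in \Theta H^2$, so $z_n = 0$ and $\vec{r}_n = b\,\vec{x}_n$ is a unit vector. Both $b\,\vec{x}_i$ and $\vec{x}_i$ are orthogonal to $b\Theta H^2$, so every $\vec{r}_i$ lies in $\Theta H^2 \ominus b\Theta H^2$. This space is one-dimensional, since $bH^2 = \{h \in H^2 : h(w)=0\}$. Therefore
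\begin{equation*}
	\inner{\vec{r}_i,\vec{r}_j} = \inner{\vec{r}_i,\vec{r}_n}\inner{\vec{r}_n,\vec{r}_j} = \inner{\vec{x}_i,\vec{x}_n}\inner{\vec{x}_n,\vec{x}_j},
\end{equation*}
where the second equality is \eqref{eq-Split} with one index equal to $n$. Thus \eqref{eq-Split} is \eqref{eq-Pythagoras}, and Lemma \ref{LemmaCancel} applies.
\medskip

\noindent$(\Leftarrow)$ Put $z_n=0$. By Lemma \ref{LemmaCancel}, the points $z_1,\ldots,z_n$ are distinct and \eqref{eq-Gram} holds for all $i,j$. Let $\Theta$ be the Blaschke product with these $n$ zeros, and let $\phi$ be a polynomial with $\phi(z_i) = \lambda_i$. The functions $f_i := \Theta/(z-z_i)$ belong to $H^2$, and on $\dD$ we have
\begin{equation*}
	f_i = \sum_{k=0}^{\infty} z_i^k\, \Theta z^{-k-1}.
\end{equation*}
Since the functions $\Theta z^m$, $m \in \mathbb{Z}$, are orthonormal, $f_i \perp \Theta H^2$ and $\inner{f_i,f_j} = 1/(1-z_i\overline{z_j})$. So \eqref{eq-Gram} says that the linear map
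\begin{equation*}
	U : \C^n \to \K_\Theta, \qquad U\vec{x}_i := \inner{\vec{x}_i,\vec{x}_n}\, f_i,
\end{equation*}
is an isometry. It is onto because $\Theta H^2$ is defined in $H^2$ by the $n$ conditions $h(z_i)=0$, whence $\dim \K_\Theta \leq n$. Finally, $z-z_i$ divides $\phi-\lambda_i$, so $(\phi-\lambda_i)f_i \in \Theta H^2$. By \eqref{eq-Eigen}, $A_\phi f_i = \lambda_i f_i$ for each $i$, and hence $UM = A_\phi U$.
\end{proof}

\section{A rank condition}\label{SectionRank}

The unknowns enter \eqref{eq-Pythagoras} only through the product $z_i\overline{z_j}$, so they are easy to eliminate. The matrix that results is the McCullough--Quiggin matrix, which is familiar from the study of complete Pick kernels \cite{AM,Rochberg}. Related characterizations of model spaces appear in \cite{Rochberg26}.

\begin{Corollary}\label{CorollaryRank}
In the setting of Theorem \ref{TheoremMain}, suppose that $n \geq 2$. Then $M$ is unitarily equivalent to an analytic truncated Toeplitz operator if and only if no $\inner{\vec{x}_i,\vec{x}_j}$ vanishes and the matrix
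\begin{equation*}
	F = \left( 1 - \frac{\inner{\vec{x}_i,\vec{x}_n}\inner{\vec{x}_n,\vec{x}_j}}{\inner{\vec{x}_i,\vec{x}_j}} \right)_{i,j=1}^{n-1}
\end{equation*}
has rank one. In that case one may take $z_i = F_{i1}/\sqrt{F_{11}}$ for $i<n$.
\end{Corollary}

\begin{proof}
If \eqref{eq-Pythagoras} holds, then $|\inner{\vec{x}_i,\vec{x}_n}|^2 = 1-|z_i|^2 > 0$, so no inner product vanishes by \eqref{eq-Gram}. Moreover, $F_{ij} = z_i\overline{z_j}$ and $z_1 \neq z_n = 0$, so $F$ has rank one. Conversely, when $F$ is defined, it is Hermitian with diagonal entries $1 - |\inner{\vec{x}_i,\vec{x}_n}|^2 \in (0,1)$. If it has rank one, then the stated points satisfy $z_i\overline{z_j} = F_{ij}$. They therefore lie in $\D$ and satisfy \eqref{eq-Pythagoras}. Now use Lemma \ref{LemmaCancel} and Theorem \ref{TheoremMain}.
\end{proof}

\begin{Example}
Suppose that $n \geq 3$ and that $\inner{\vec{x}_i,\vec{x}_j} = g \in (0,1)$ whenever $i \neq j$. This family is treated in \cite[Sect.~3]{GPR} by means of hyperbolic geometry and complex symmetry. Here the leading $2\times 2$ minor of $F$ is $(1-g^2)^2 - (1-g)^2 > 0$, so $M$ is not unitarily equivalent to an analytic truncated Toeplitz operator.
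\end{Example}

\section{An open problem}\label{SectionOpen}

In the proof of necessity, the analyticity of $\phi$ is used only to ensure that $A_\phi$ commutes with $A_b$. This fails for general symbols in $L^\infty(\dD)$, and we do not know what should replace it.

\begin{Question}
Is there a rank condition, in the spirit of Corollary \ref{CorollaryRank}, that decides whether a matrix with distinct eigenvalues is unitarily equivalent to a truncated Toeplitz operator with an arbitrary bounded symbol?
\end{Question}

\end{document}
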